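\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,parskip,framed}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\Thr}{\mathsf{Thr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\clip}{\operatorname{clip}}

\title{Trading Prophets in Correlated Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
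\textit{``Life can only be understood backwards; but it must be lived forwards.''} -- after Kierkegaard
\end{quote}

\begin{abstract}
A trader who starts with stock can earn a constant fraction of the profit of a prophet, provided that prices on different days are independent. Under arbitrary correlation there is no such guarantee. We determine the optimal competitive ratio, up to a constant factor, over the whole range between these extremes.

Suppose that learning the future raises the probability $p$ of an event at least $\tau$ days in the past to at most $\lambda p+1/4$. We show that the optimal ratio is then $\Theta(\tau\lambda)$. The upper bound allows non-stationary prices, arbitrary bid-ask spreads and limited market depth, and it is achieved by thresholds fixed in advance. A condition of this kind is also necessary: a stationary Markov environment admits a bounded ratio if and only if its \emph{time reversal} satisfies Doeblin's condition. Finally, for markets with $n$ hidden regimes the optimal long-run ratio is $\Theta(n)$, and one algorithm achieves it with no knowledge of the model.
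\end{abstract}

\section{Introduction}

How much is foresight worth in a market that remembers its past?

In the \emph{trading prophets} problem of Correa et al.\ \cite{CCD23}, a trader with bounded storage buys and sells a stock at random prices, and is compared with a prophet who sees all prices in advance. Azar, Buchbinder, Levin and Vardi \cite{ABLV26} showed that if both begin with a unit of stock, then the optimal competitive ratio for independent prices is $3$. Aggarwal, Gupta, Wang and Zhao \cite{AGWZ26a,AGWZ26b} have since obtained the same ratio with arbitrary buying and selling prices.

Independence is essential to these arguments. It ensures that the trader's inventory is unrelated to today's quote, so that the trader has a fair chance of holding stock when a good bid arrives. Actual prices trend, revert to a mean, and switch between regimes. But the assumption cannot simply be dropped. If the price follows a fair random walk, then the prophet collects every upward step and the trader gains nothing \cite{CCD23}. Accordingly, \cite{ABLV26} ask for models between the independent setting and the fully adversarial one. We address the following form of their question:
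\begin{quote}
\emph{Which kinds of dependence between prices allow a trader to compete with the prophet, and at what cost?}
\end{quote}

\subsection{Our Results}

The answer depends on how much the future reveals about the past. Let $X_t$ be the order book on day $t$. It may be a single price, a bid and an ask, or a full schedule of prices and quantities (see Section~\ref{sec:pre}). A \emph{market} is a joint distribution of $X_1,\dots,X_T$.

\begin{definition}\label{def:forget}
Let $\tau\ge1$ be an integer and let $\lambda\ge1$. A market is \emph{$(\tau,\lambda)$-forgetful} if, for every $t$ and every event $A$ determined by $X_1,\dots,X_{t-\tau}$,
\[
\Pr[A\mid X_t,\dots,X_T]\le\lambda\cdot\Pr[A]+\tfrac14\qquad\text{almost surely.}
\]
\end{definition}

Independent markets are $(1,1)$-forgetful, $m$-dependent markets are $(m+1,1)$-forgetful, and every market is $(T,1)$-forgetful. Suppose that on each day the past and the future are independent given a hidden state, each of whose values has probability at least $1/\lambda$. Then the market is $(1,\lambda)$-forgetful, even if its dynamics change every day. If the quotes are driven by a stationary Markov chain whose time reversal mixes in $\tau$ steps, then the market is $(\tau,1)$-forgetful.

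Our trader makes no attempt to infer anything from the history. It runs the two-threshold rule of \cite{ABLV26}, with thresholds that follow a fixed schedule.

\begin{framed}
\noindent\textbf{Algorithm 1: Scheduled Thresholds}

Before trading begins, fix thresholds $0\le u_t\le v_t\le\infty$ for all days $t$, and the amount of initial stock to keep. On day $t$,
\begin{itemize}[nosep]
\item Buy stock offered below $u_t$, cheapest first, while there is room.
\item Sell to bids above $v_t$, highest first, while there is stock.
\end{itemize}
\end{framed}

\begin{theorem}\label{thm:main}
In every $(\tau,\lambda)$-forgetful market, Algorithm 1 with a suitable schedule is $O(\tau\lambda)$-competitive, with no additive term. For all $\tau$ and $\lambda$, no online algorithm is better than $\tau\lfloor\lambda\rfloor/2$-competitive on this class of markets, even without transaction costs.
\end{theorem}

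Ties are broken by an arbitrarily small perturbation of the prices. The schedule depends on the joint distribution, and we make no claim about the time needed to compute it. We have not optimized constants.

For the proof we run a \emph{ladder} of $O(\lambda)$ threshold traders whose average inventories are evenly spaced. Forgetfulness ensures that, whatever the future holds, one of them is in expectation neither nearly empty nor nearly full. That trader captures a constant share of the day's surplus at its threshold. The selected thresholds form a price path that bounds the prophet's profit by duality, provided that the path does not move too much. We select it lazily, \emph{backwards} in time, and charge its movement to traders who buy at one rung of the ladder and sell at the next.

\paragraph{Forgetting is necessary.}
For Markov environments, Definition~\ref{def:forget} marks the exact boundary of what is possible. Let $Z$ be a stationary Markov chain on a standard Borel space, with marginal $\pi$. Let $Q(x,\cdot)$ be the law of $Z_{t-1}$ given $Z_t=x$. We say that $Z$ \emph{drives} a market if, given $Z$, the books are independent and the law of $X_t$ depends only on $t$ and $Z_t$. The trader sees only the books. The kernel $Q$ satisfies \emph{Doeblin's condition} if there are $k\ge1$ and $\epsilon>0$ such that
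\[
\pi(A)\le\epsilon\quad\Longrightarrow\quad Q^k(x,A)\le1-\epsilon\ \text{ for $\pi$-almost every $x$.}
\]

\begin{theorem}\label{thm:doeblin}
The following are equivalent.
\begin{enumerate}[nosep,label=(\roman*)]
\item For some finite $\alpha$, every market driven by $Z$ has an $\alpha$-competitive algorithm.
\item For some $\tau$ and $\lambda$, every market driven by $Z$ is $(\tau,\lambda)$-forgetful.
\item The reversed kernel $Q$ satisfies Doeblin's condition.
\end{enumerate}
\end{theorem}

The proof that (i) implies (iii) uses only markets with no sellers. Hence the same condition characterizes the Markov environments in which the classical, single-choice prophet inequality holds with some constant.

\paragraph{Hidden regimes.}
An \emph{$n$-regime market} has a hidden stationary Markov chain $Z$ on $n$ states. Given everything that came before, the pair $(X_t,Z_{t+1})$ is drawn from a distribution that depends only on $Z_t$. Regimes may be arbitrarily rare and arbitrarily persistent, so $\tau\lambda$ may be large. Nevertheless, the number of regimes alone controls the ratio.

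\begin{theorem}\label{thm:hmm}
In every $n$-regime market with bids in $[0,1]$, Algorithm 1 with a suitable constant pair $(u,v)$ satisfies $\E[\opt]\le108n\cdot\E[\alg]+11$. There is one algorithm, which knows only $T$, that in every such market satisfies
\[
\E[\opt]\le108n\cdot\E[\alg]+O\big(n\sqrt{T\log T}\big).
\]
No ratio below $n/2$ is possible with additive term $o(T)$, even if the trader knows the model and observes the regime.
\end{theorem}

Appendix~\ref{sec:barriers} shows that two natural variants of Definition~\ref{def:forget} fail. It is not enough that the past says little about the future, and it is not enough to condition on $X_t$ alone.

\subsection{Related Work}

\paragraph{Online Trading.}
For a single price per day, the constant $3$ goes back to an inequality of Krengel and Sucheston \cite{KS87}, who need only that the previous price does not affect the conditional mean of the next. Correa et al.\ \cite{CCD23} handle two forms of correlation: random arrival order, and a random shift common to all prices. Rajput, Chiplunkar and Vaish \cite{RCV25} allow correlation between different stocks on the same day. The bounds of \cite{AGWZ26a,AGWZ26b}, which approach $1$ for large inventories, allow correlation between the bid and the ask of one day but require independence across days. For adversarial prices, Azar et al.\ \cite{ABLV25} obtain logarithmic ratios against a prophet who trades at worse prices. We know of no earlier trading prophet inequality under general dependence across time.

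Ladders of limit orders are standard in market making. Chakraborty and Kearns \cite{CK11} analyze them under mean reversion, and Abernethy and Kale \cite{AK13} compete with the best of them using experts algorithms. The learning step in Theorem~\ref{thm:hmm} follows the latter idea.

\paragraph{Prophet Inequalities.}
The single-choice problem has unbounded ratio under arbitrary dependence \cite{HK92}, and Lemma~\ref{lem:nested} below embeds the classical counterexample in a Markov chain. Positive results are known for linear correlations \cite{ISW20}, pairwise independence \cite{CGLW21}, Markov random fields \cite{LPS24}, and mixtures of i.i.d.\ sequences \cite{FS26}. Definition~\ref{def:forget} is a common weakening of $\psi$-mixing and time-reversed $\varphi$-mixing \cite{Bra05}, and has the form of the approximate max-information of \cite{DFH15}.

Three of our tools have close relatives. The two-pass construction in Lemma~\ref{lem:ladder} resembles the dynamic program for total variation denoising \cite{Joh13}. The lazy path in Lemma~\ref{lem:opt} is a form of Doob's upcrossing argument, and a simple case of the posterior tracking used for server problems \cite{GKS26}. Lemma~\ref{lem:thin} adapts the exact scaling of purchases and sales from \cite{AGWZ26b}.

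\section{Preliminaries}\label{sec:pre}

We normalize the storage capacity to $1$. The book $X_t$ is a function $g_t:[-1,1]\to\mathbb R\cup\{-\infty\}$, where $g_t(z)$ is the cash received when the inventory changes by $z$. We assume that $g_t$ is concave, upper semicontinuous and nonincreasing, that $g_t(0)=0$, and that $\E[g_t(-1)]<\infty$. For example, an ask $a\le\infty$ and a bid $0\le b\le a$ give $g_t(z)=-az$ for $z>0$ and $g_t(z)=-bz$ for $z\le0$. This includes the transaction costs of \cite{ABLV26}. Other concave functions model limited depth and price impact.

The trader is given one unit of stock and keeps any amount $I_0\in[0,1]$ of it. After seeing $X_t$ it chooses an inventory $I_t\in[0,1]$. Its profit is $\alg=\sum_{t=1}^Tg_t(z_t)$, where $z_t=I_t-I_{t-1}$. The maximum profit in hindsight is $\opt$. An algorithm is $\alpha$-competitive if $\E[\opt]\le\alpha\cdot\E[\alg]+c$ for a constant $c$ independent of $T$.

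Free disposal and divisibility are only conveniences. Unwanted stock can be kept and used in place of a later purchase. If the capacity consists of $B$ indivisible units, extend $g_t$ linearly between multiples of $1/B$, and hold $\lfloor BI_t+U\rfloor$ units for a single uniform $U\in[0,1)$. Each trade then has mean $Bz_t$ and is one of the two integers nearest to it, so the expected profit is unchanged.

For a price $y\ge0$, define the \emph{buying surplus} and the \emph{selling surplus}
\[
b_t(y)=\max_{0\le z\le1}\big(g_t(z)+yz\big),\qquad s_t(y)=\max_{-1\le z\le0}\big(g_t(z)+yz\big).
\]
Both are nonnegative and $1$-Lipschitz. The function $b_t$ is nondecreasing with $b_t(0)=0$, and $s_t$ is nonincreasing.

A \emph{price path} is a sequence $y_0,\dots,y_{T+1}\ge0$ with $y_0=y_{T+1}=0$. Its total variation is $\TV(y)=\sum_{t=0}^T|y_{t+1}-y_t|$, of which half is upward. Summation by parts gives, for every price path and every sequence of inventories,
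\begin{equation}\label{eq:parts}
\sum_{t=1}^Tg_t(z_t)=\sum_{t=1}^T\big(g_t(z_t)+y_tz_t\big)+\sum_{t=0}^TI_t\,(y_{t+1}-y_t).
\end{equation}
Since $0\le I_t\le1$, we obtain the following form of weak duality.

\begin{observation}\label{obs:dual}
For every price path $y$, which may depend on all the books,
$\opt\le\sum_{t=1}^T\big(b_t(y_t)+s_t(y_t)\big)+\frac12\TV(y)$.
\end{observation}

Let $q_t(y)$ be the maximizer of $g_t(z)+yz$ over $[-1,1]$ that is closest to $0$. It is nondecreasing in $y$, and $q_t(0)\le0$. Write $\clip$ for projection onto $[0,1]$. With finite thresholds, Algorithm 1 is the rule $\Thr(u,v)$ given by
\[
I_t=\clip\big(I_{t-1}+\operatorname{median}\{q_t(u_t),\,0,\,q_t(v_t)\}\big).
\]
The right side is nondecreasing in each of $I_{t-1}$, $u_t$ and $v_t$, and is $1$-Lipschitz in $I_{t-1}$. The choice $(u_t,v_t)=(0,\infty)$ skips day $t$.

\begin{fact}\label{fact:step}
Every run of $\Thr(u,v)$ satisfies the following on each day $t$.
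\begin{enumerate}[nosep,label=(\roman*)]
\item If $u_t=v_t=y$, then $g_t(z_t)+yz_t\ge(1-I_{t-1})\,b_t(y)+I_{t-1}\,s_t(y)$.
\item $g_t(z_t)+\frac{u_t+v_t}2z_t\ge\frac{v_t-u_t}2|z_t|$.
\end{enumerate}
\end{fact}

\begin{proof}
In (i), $z_t$ maximizes the concave function $g_t(z)+yz$ over $[-I_{t-1},1-I_{t-1}]$. If $z^+$ and $z^-$ attain $b_t(y)$ and $s_t(y)$, then this interval contains $(1-I_{t-1})z^++I_{t-1}z^-$, and concavity gives the claim. For (ii), a purchase lies between $0$ and $q_t(u_t)$, so $g_t(z_t)+u_tz_t\ge0$. Likewise, a sale satisfies $g_t(z_t)+v_tz_t\ge0$.
\end{proof}

Finally, let $\G_t=\sigma(X_t,\dots,X_T)$. These $\sigma$-fields shrink as $t$ grows. We put $\G_0=\G_1$ and let $\G_{T+1}$ be trivial.

\section{Trading Prophets in Forgetful Markets}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. A \emph{ladder} consists of deterministic price paths $\theta^1\le\dots\le\theta^K$, called \emph{rungs}, together with
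\begin{itemize}[nosep]
\item a run $I^j$ of $\Thr(\theta^j,\theta^j)$ for each $1\le j\le K$, and
\item a run $H^j$ of $\Thr(\theta^j,\theta^{j+1})$ for each $1\le j<K$.
\end{itemize}
The initial inventories may be random, but must satisfy $I^j_0\le H^j_0\le I^{j+1}_0$. We set $I^0=H^0=0$ and $H^K=I^{K+1}=1$. By monotonicity, $I^j_t\le H^j_t\le I^{j+1}_t$ for all $t$ and all $0\le j\le K$.

The ladder is \emph{$\eta$-fine} if, for each $1\le t\le T$ and $0\le j\le K$, either
\begin{equation}\label{eq:fine}
\E\big[I^{j+1}_{t-1}-I^j_{t-1}\;\big|\;\G_t\big]\le\tfrac13\quad\text{almost surely,}
\end{equation}
or else $0<j<K$ and $\theta^{j+1}_t-\theta^j_t\le\eta$. The second alternative is needed only in Section~\ref{sec:hmm}. The surplus captured, the spread earned, and the movement of the rungs are measured by
\begin{align*}
C_j&=\sum_{t=1}^T\E\big[(1-I^j_{t-1})\,b_t(\theta^j_t)+I^j_{t-1}\,s_t(\theta^j_t)\big]&&(1\le j\le K),\\
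W_j&=\sum_{t=1}^T(\theta^{j+1}_t-\theta^j_t)\cdot\E\big|H^j_t-H^j_{t-1}\big|&&(1\le j<K),\\
D_j&=\sum_{t=0}^T\big|\theta^j_{t+1}-\theta^j_t\big|\cdot\E\big[H^j_t-H^{j-1}_t\big]&&(1\le j\le K).
\end{align*}

The upper bound rests on four lemmas. None of them assumes anything about the dependence between days.

\begin{lemma}\label{lem:opt}
Every $\eta$-fine ladder satisfies
$\E[\opt]\le9\sum_jC_j+\frac92\big(\sum_jW_j+\sum_jD_j\big)+2\eta T$.
\end{lemma}

\begin{lemma}\label{lem:ladder}
Suppose that the books are strictly concave. Let $K\ge2$ and $\delta=1/K$. There is a ladder with deterministic initial inventories such that, for all $1\le j\le K$ and $0\le t\le T$,
\[
\E[I^j_t]\in[(j-1)\delta,\,j\delta],\qquad
\E[I^j_t]=\begin{cases}j\delta&\text{if }\theta^j_{t+1}>\theta^j_t,\\(j-1)\delta&\text{if }\theta^j_{t+1}<\theta^j_t.\end{cases}
\]
\end{lemma}

\begin{lemma}\label{lem:alg}
For the ladder of Lemma~\ref{lem:ladder}, let $M$ be the largest expected profit among its $2K-1$ runs. Then $C_j\le M$, $W_j\le6M$ and $D_j\le6M$ for all $j$.
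\end{lemma}

\begin{lemma}\label{lem:thin}
There is a deterministic set $S$ of days, any two at least $\tau$ apart, such that $\E[\opt_S]\ge\E[\opt]/(11\tau)$. Here $\opt_S$ is the optimum when trading is allowed only on days in $S$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The books indexed by $S$ form a $(1,\lambda)$-forgetful market. By Lemma~\ref{lem:thin}, it therefore suffices to prove a ratio of $O(\lambda)$ when $\tau=1$.

Assume first that the books are strictly concave, and take the ladder of Lemma~\ref{lem:ladder} with $K=\lceil24\lambda\rceil$. The difference $f=I^{j+1}_{t-1}-I^j_{t-1}$ is a $[0,1]$-valued function of $X_1,\dots,X_{t-1}$ with $\E[f]\le2/K$. Hence
\[
\E[f\mid\G_t]=\int_0^1\Pr[f>x\mid\G_t]\,dx\le\lambda\,\E[f]+\tfrac14\le\tfrac13,
\]
and the ladder is $0$-fine. Lemmas~\ref{lem:opt} and~\ref{lem:alg} give $\E[\opt]\le63KM$, so the best of its runs is $63K$-competitive.

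For general books, apply this to $g_t(z)-\gamma(z^2+2z)$ with $\gamma>0$. This is a strictly concave book, and it changes the profit of any strategy by at most $3\gamma T$. If $\E[\opt]>0$, a small enough $\gamma$ costs at most a factor of $2$ in the ratio. If $\E[\opt]=0$, there is nothing to prove.
\end{proof}

We begin with the bound on the prophet.

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
We construct a random price path $Y$ for Observation~\ref{obs:dual}. For $y\ge0$ and $1\le t\le T+1$, put
\[
\Phi_t(y)=\sum_{j=1}^K\big(H^j_{t-1}-H^{j-1}_{t-1}\big)\,\one\{\theta^j_t\le y\}.
\]
Thus $\Phi_t(y)=H^j_{t-1}$ when exactly $j$ rungs are at most $y$ on day $t$. We have $\Phi_{T+1}=1$, and we set $\Phi_0=1$. One can pass from $\Phi_t$ to $\Phi_{t+1}$ by first updating the inventories and then moving the rungs; for $t=0$ only the second step is needed. This gives
\begin{equation}\label{eq:move}
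\sum_{t=0}^T\int_0^\infty\E\big|\Phi_{t+1}(y)-\Phi_t(y)\big|\,dy\le\sum_jW_j+\sum_jD_j.
\end{equation}

Let $h_t(y)=\E[\Phi_t(y)\mid\G_t]$. Set $\xi_{T+1}(y)=1$, and for $t=T,T-1,\dots,0$ define
\[
\xi_t(y)=\begin{cases}1&\text{if }h_t(y)\ge5/9,\\0&\text{if }h_t(y)\le4/9,\\\xi_{t+1}(y)&\text{otherwise.}\end{cases}
\]
By induction, $\xi_t$ is $\G_t$-measurable. As a function of $y$, it is a nondecreasing, right-continuous step function that equals $1$ for large $y$. So $\xi_t(y)=\one\{y\ge Y_t\}$ for some $Y_t\ge0$, and $Y_0=Y_{T+1}=0$.

\emph{The variation of $Y$.} Fix $y$ and omit it from the notation. For $\xi\in\{0,1\}$ we have $|\Phi_t-\xi|=\Phi_t+\xi(1-2\Phi_t)$. Since $\xi_t$ and $\xi_{t+1}$ are both $\G_t$-measurable,
\[
\E|\Phi_t-\xi_{t+1}|-\E|\Phi_t-\xi_t|=\E\big[(\xi_t-\xi_{t+1})(2h_t-1)\big]\ge\tfrac19\,\E|\xi_t-\xi_{t+1}|.
\]
The triangle inequality then gives
\[
\tfrac19\,\E|\xi_t-\xi_{t+1}|\le\E|\Phi_{t+1}-\Phi_t|+\E|\Phi_{t+1}-\xi_{t+1}|-\E|\Phi_t-\xi_t|.
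\]
Sum over $0\le t\le T$. The last two terms telescope to zero, because $\Phi=\xi=1$ at both ends. Integrating over $y$ and using \eqref{eq:move}, we get
\begin{equation}\label{eq:tv}
\E[\TV(Y)]\le9\Big(\sum_jW_j+\sum_jD_j\Big).
\end{equation}

\emph{The surplus along $Y$.} Fix $1\le t\le T$, and write $e^j=\E[I^j_{t-1}\mid\G_t]$ and $h^j=\E[H^j_{t-1}\mid\G_t]$. Then $e^j\le h^j\le e^{j+1}$.

For the selling surplus, let $j$ be the number of rungs that are at most $Y_t$. Since $\xi_t(Y_t)=1$, we have $h^j>4/9$, and in particular $j\ge1$. If \eqref{eq:fine} holds for $j$, then $e^j>1/9$, and we take $i=j$. Otherwise we take $i=j+1$, for which $e^i>4/9$ and $\theta^i_t\le Y_t+\eta$. In both cases,
\[
s_t(Y_t)\le s_t(\theta^i_t)+\eta\le9e^i\,s_t(\theta^i_t)+\eta.
\]

The buying surplus is zero if $Y_t=0$. If $Y_t>0$, let $j$ be the number of rungs strictly below $Y_t$. Since $\xi_t$ vanishes just below $Y_t$, we have $h^j<5/9$, and in particular $j<K$. If \eqref{eq:fine} holds for $j$, then $e^{j+1}<8/9$, and we take $i=j+1$. Otherwise we take $i=j$, for which $e^i<5/9$ and $\theta^i_t\ge Y_t-\eta$. In both cases,
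\[
b_t(Y_t)\le b_t(\theta^i_t)+\eta\le9(1-e^i)\,b_t(\theta^i_t)+\eta.
\]

In each bound, replace the term for the chosen $i$ by the sum over all $i$. As $b_t$ and $s_t$ are $\G_t$-measurable, taking expectations gives
\[
\sum_{t=1}^T\E\big[b_t(Y_t)+s_t(Y_t)\big]\le9\sum_iC_i+2\eta T.
\]
Together with \eqref{eq:tv} and Observation~\ref{obs:dual}, this proves the lemma.
\end{proof}

Next we build the rungs, using a forward pass followed by a backward pass.

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
By strict concavity, $q_t$ is continuous. Also $q_t(y)\ge-g_t(-1)/y$ for $y>0$, so $\lim_{y\to\infty}q_t(y)\ge0$. Fix $j$, and let $\ell=(j-1)\delta$ and $r=j\delta$. We define random functions $F_t:[0,\infty)\to[0,1]$, starting from $F_0=r$. Given $F_{t-1}$, let
\begin{gather*}
G_t(y)=\clip\big(F_{t-1}(y)+q_t(y)\big),\\
y_t^-=\min\{y\ge0:\E[G_t(y)]\ge\ell\},\qquad y_t^+=\min\{y\ge0:\E[G_t(y)]\ge r\},
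\end{gather*}
where $\min\emptyset=\infty$. Let $p_t$ be the projection onto $[y_t^-,y_t^+]$, and set $F_t(y)=G_t(p_t(y))$.

We claim that $F_t$ is continuous and nondecreasing, and that $\E[F_t(y)]$ lies in $[\ell,r]$ and tends to $r$ as $y\to\infty$. Assume this for $t-1$. Then $G_t$ is continuous and nondecreasing, $\E[G_t(0)]\le r$, and $\lim_{y\to\infty}\E[G_t(y)]\ge r$. Hence $y_t^-$ is finite, and by continuity
\begin{equation}\label{eq:proj}
\E[F_t(y)]\text{ is the projection of }\E[G_t(y)]\text{ onto }[\ell,r].
\end{equation}
The claim follows.

Now set $\theta_0=\theta_{T+1}=0$, and $\theta_t=p_t(\theta_{t+1})$ for $t=T,\dots,1$. These numbers are deterministic. The run of $\Thr(\theta,\theta)$ from $I_0=r$ satisfies $I_t=F_t(\theta_{t+1})$, since inductively
\[
I_t=\clip\big(F_{t-1}(\theta_t)+q_t(\theta_t)\big)=G_t(\theta_t)=F_t(\theta_{t+1}).
\]
So $\E[I_t]\in[\ell,r]$. Let $t\ge1$. If $\theta_{t+1}>\theta_t$, then $\theta_{t+1}>y_t^+$, and \eqref{eq:proj} gives $\E[I_t]=r$. If $\theta_{t+1}<\theta_t$, then $\theta_{t+1}<y_t^-$, and \eqref{eq:proj} gives $\E[I_t]=\ell$. For $t=0$ we have $I_0=r$ and $\theta_1\ge\theta_0$, as required.

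It remains to check that the rungs are ordered. Let primes denote the objects for $j+1$. We show by induction that $F_t(y)\le F'_t(y)$ and $\E[F'_t(y)]\le\E[F_t(y)]+\delta$ for all $y$. Both inequalities pass from $F_{t-1}$ to $G_t$, because $\clip$ is monotone and $1$-Lipschitz. The second one, for $G_t$, implies $y_t^\pm\le(y_t^\pm)'$, and hence $p_t\le p'_t$. Therefore $F_t\le F_t'$, and the bound on the expectations follows from \eqref{eq:proj}. Since $p_t\le p_t'$ for all $t$, backward induction gives $\theta\le\theta'$. Starting $H^j$ at $j\delta$ completes the ladder.
\end{proof}

The rungs rise only when the expected inventory is high and fall only when it is low. Their movement is therefore a source of profit.

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
Apply \eqref{eq:parts} to the run $I^j$ with $y=\theta^j$. By Fact~\ref{fact:step}(i) and Lemma~\ref{lem:ladder}, its expected profit is at least
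\[
C_j+j\delta\cdot\tfrac12\TV(\theta^j)-(j-1)\delta\cdot\tfrac12\TV(\theta^j)=C_j+\tfrac\delta2\TV(\theta^j).
\]
Thus $C_j\le M$ and $\delta\TV(\theta^j)\le2M$. From $I^j\le H^j\le I^{j+1}$ we get $|\E[H^j_t]-j\delta|\le\delta$ for all $0\le j\le K$. Hence $D_j\le3\delta\TV(\theta^j)\le6M$.

Now apply \eqref{eq:parts} to the run $H^j$ with $y=(\theta^j+\theta^{j+1})/2$. The increments of $y$ sum to zero, so Fact~\ref{fact:step}(ii) gives
\[
M\ge\tfrac12W_j+\sum_{t=0}^T\big(\E[H^j_t]-j\delta\big)(y_{t+1}-y_t)\ge\tfrac12W_j-\delta\TV(y)\ge\tfrac12W_j-2M.\qedhere
\]
\end{proof}

The last lemma spaces out the trading days.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Mark each integer independently with probability $1/\tau$. Let $S$ consist of the marked days $t$ with no mark in $\{t-\tau+1,\dots,t-1\}$. Then $p:=\Pr[t\in S]=\frac1\tau(1-\frac1\tau)^{\tau-1}\ge1/(e\tau)$. Put $\kappa=p/4$.

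Fix the books and an optimal solution, with inventories $I^*_t$ and trades $z^*_t$. In this paragraph, expectations are over the marks. We construct a solution that trades only in $S$ and maintains
\[
\E[I_t]=\tfrac{1-\kappa}2+\kappa I^*_t\in\big[\tfrac38,\tfrac58\big].
\]
Choose $I_0$ accordingly, and let $I_t=I_0$ for $t<0$. On day $t$, trade $\alpha_tz_t^*$, where $\alpha_t=0$ for $t\notin S$, and for $t\in S$,
\[
\alpha_t=\frac{1-I_{t-1}}{4\,(1-\E[I_{t-\tau}])}\ \text{ if }z_t^*\ge0,\qquad
\alpha_t=\frac{I_{t-1}}{4\,\E[I_{t-\tau}]}\ \text{ if }z_t^*<0.
\]
Both denominators exceed $1$, so $\alpha_t\in[0,1]$ and the trade is feasible. On the event $t\in S$ we have $I_{t-1}=I_{t-\tau}$, and $I_{t-\tau}$ is independent of this event. Hence $\E[\alpha_t]=\kappa$, which preserves the invariant. By concavity, $\E[g_t(\alpha_tz_t^*)]\ge\kappa\,g_t(z_t^*)$. So the expected profit is at least $\kappa\cdot\opt\ge\opt/(11\tau)$.

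Averaging over the books shows that some fixed $S$ has the required property.
\end{proof}

\subsection{A Tight Lower Bound}

The following proposition, with $n=\lfloor\lambda\rfloor$, completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
For all integers $\tau,n\ge1$ and every multiple $T$ of $\tau$, there is a $(\tau,n)$-forgetful market without transaction costs in which, with $\rho=2^{1-\tau}$, every online algorithm satisfies
\[
\E[\alg]\le n+1+\frac{\rho T}{2\tau n},\qquad\text{while}\qquad\E[\opt]\ge\frac{\rho\,(T-1)}4.
\]
\end{proposition}

\begin{proof}
Divide time into blocks of $\tau$ days. Each block has a \emph{base} $Z\in\{1,\dots,n\}$, which is uniform in the first block. In each block, draw a uniform sign $\sigma$ and toss $\tau-1$ fair coins. The price on the $i$th day of the block is
\[
Z+\sigma\cdot2^{i-\tau}\cdot\one\{\text{the first $i-1$ coins are heads}\}.
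\]
The last price of the block lies in $\{0,\dots,n+1\}$, and its projection onto $[1,n]$ is the next base. The bases perform a symmetric random walk, so each is uniform.

An event $A$ determined by days up to $t-\tau$ depends only on blocks before the one containing $t$. Given the base $Z$ of the block containing $t$, it is independent of $\G_t$. Hence $\Pr[A\mid\G_t]\le\max_x\Pr[A\mid Z=x]\le n\Pr[A]$, and the market is $(\tau,n)$-forgetful.

Let $P_t$ be the price on day $t$. By \eqref{eq:parts} with $y=P$, the profit of any strategy is $\sum_{t=0}^TI_t(P_{t+1}-P_t)$. The term $t=0$ is at most $n+1$, and the term $t=T$ is at most $0$. For the other terms, reveal to the trader all bases, signs and coins used so far. The conditional mean of $P_{t+1}-P_t$ is still positive only when a block ends at price $0$, and then it equals $1$. This happens with probability $\rho/(2n)$ per block, which gives the bound on $\alg$.

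The prophet collects every rise. The step from the $i$th day of a block to the next has expected rise $2^{1-i}\cdot\frac12\cdot2^{i-\tau}=\rho/2$. Between blocks, the price rises by at least $\rho$ if the old sign is negative and the new sign is positive. So every step contributes at least $\rho/4$.
\end{proof}

\section{Trading Prophets in Markov Environments}

In this section we prove Theorem~\ref{thm:doeblin}. Theorem~\ref{thm:main} shows that (ii) implies (i). The following two lemmas give the other implications.

\begin{lemma}\label{lem:doeblin}
If $Q$ satisfies Doeblin's condition, then there are $\tau$ and $\lambda$ such that every market driven by $Z$ is $(\tau,\lambda)$-forgetful.
\end{lemma}

\begin{lemma}\label{lem:nested}
If $Q$ violates Doeblin's condition, then for every $T\ge2$ the chain $Z$ drives a market of length $T$, with no sellers, in which $\E[\opt]\ge T/2$ and every online algorithm has $\E[\alg]\le2$.
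\end{lemma}

Write $Qf(x)=\int f(x')\,Q(x,dx')$ and $\pi(f)=\int f\,d\pi$, and note that $\pi(Qf)=\pi(f)$. Define
\[
\beta_k(\eta)=\sup_{\pi(A)\le\eta}\|Q^k\one_A\|_{L^\infty(\pi)},\qquad\beta_k=\lim_{\eta\downarrow0}\beta_k(\eta).
\]
Doeblin's condition says exactly that $\beta_k<1$ for some $k$.

\begin{proof}[Proof of Lemma~\ref{lem:doeblin}]
Let $\pi(A)\le\eta$ and $f=Q^l\one_A$. Then $f\le\beta_l(\eta)$ almost everywhere, and $\pi\{f>\sqrt\eta\}\le\sqrt\eta$. So $Q^kf\le\sqrt\eta+\beta_l(\eta)\beta_k(\sqrt\eta)$ almost everywhere, which shows that $\beta_{k+l}\le\beta_k\beta_l$. We can therefore choose $\tau$ and $0<\eta\le1$ with $\beta_\tau(\eta)\le1/8$. Put $\lambda=8/\eta$.

Let $f$ be any $[0,1]$-valued function. If $\pi(f)\le1/\lambda$, then $\pi\{f>1/8\}\le\eta$, and so $Q^\tau f\le1/4$. Otherwise $Q^\tau f\le1\le\lambda\pi(f)$. In both cases $Q^\tau f\le\lambda\pi(f)+1/4$ almost everywhere.

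Given an event $A$ determined by $X_1,\dots,X_{t-\tau}$, take $f(x)=\Pr[A\mid Z_{t-\tau}=x]$. By the Markov property, $\Pr[A\mid Z_t,\G_t]=Q^\tau f(Z_t)\le\lambda\Pr[A]+1/4$. Averaging over $Z_t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
Let $\epsilon=1/T^2$. We first show that for every $\eta>0$ there are sets $A_1,\dots,A_T$ with
\begin{equation}\label{eq:chain}
0<\pi(A_t)\le\eta\quad(t\le T),\qquad Q(x,A_t)\ge1-\epsilon\ \text{ for all }x\in A_{t+1}\quad(t<T).
\end{equation}
For a set $A$ with $\pi(A)\le\eta/2$, define $A_t=\{x:Q^t(x,A)\ge1-\epsilon^t/2\}$. Since $\beta_T=1$, we can choose $A$ so that $\pi(A_T)>0$. Markov's inequality, applied to $Q^t\one_A$ under $\pi$, gives $\pi(A_t)\le\eta$. Applied to $1-Q^t\one_A$ under $Q(x,\cdot)$, it gives the second part of \eqref{eq:chain}. Finally, $\pi(A_t)\ge(1-\epsilon)\pi(A_{t+1})>0$.

Choose such families $A^k_1,\dots,A^k_T$ in turn for $k=1,\dots,T$, using $\eta_1=1$ and $\eta_{k+1}=\pi(A^k_k)/(3T)$. Let $U_t=\bigcup_{k\ge t}A^k_t$ and $p_t=\pi(U_t)>0$. The $\eta_k$ decrease, so $p_{t+1}\le T\eta_{t+1}\le p_t/3$. Moreover, $Q(x,U_t)\ge1-\epsilon$ for all $x\in U_{t+1}$.

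Let $E_t$ be the event $Z_t\in U_t$. On day $t$ the bid is $1/p_t$ if $E_t$ occurs, and $0$ otherwise. The prophet can sell at the last nonzero bid. This bid comes on day $t$ with probability at least $p_t-\sum_{k>t}p_k\ge p_t/2$, so $\E[\opt]\ge T/2$.

Let $R_t=E_1\cap\dots\cap E_t$. Running the chain backwards gives $\Pr[E_t\setminus R_t]\le T\epsilon\,p_t$. So sales on the events $E_t\setminus R_t$ earn at most $T^2\epsilon=1$ in expectation. On $R_t$ the trader has seen one particular history. Let $r_t$ be the expected amount that it sells on day $t$ given this history. These histories extend one another, so $\sum_tr_t\le1$. Sales on the events $R_t$ therefore earn $\sum_tr_t\Pr[R_t]/p_t\le1$.
\end{proof}

\section{Trading Prophets with Hidden Regimes}\label{sec:hmm}

In this section we prove Theorem~\ref{thm:hmm}. The lower bound is Proposition~\ref{prop:lower} with $\tau=1$, taking the base as the regime and dividing all prices by $n+1$.

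For the upper bounds, recall that no bid exceeds $1$, that is, $g_t(-z)\le z$ for $z\in[0,1]$. Let $\Gamma=\{0,\frac1T,\dots,1\}$. Let $M$ be the largest expected profit of $\Thr(u,v)$, started with full inventory, over constant thresholds $u\le v$ in $\Gamma$. The theorem follows from two lemmas.

\begin{lemma}\label{lem:hmm}
In an $n$-regime market, $\E[\opt]\le108n\cdot M+11$.
\end{lemma}

\begin{lemma}\label{lem:learn}
There is an algorithm that knows only $T$ and satisfies $\E[\alg]\ge M-O(\sqrt{T\log T})$ in every market with bids in $[0,1]$.
\end{lemma}

Both proofs use the fact that the initial inventory matters little.

\begin{fact}\label{fact:start}
Of two runs of $\Thr(u,v)$ with $u\le v\le1$ on the same books, the one that starts with more stock earns at least as much as the other, and at most $1$ more.
\end{fact}

\begin{proof}
The difference $\Delta_t$ between the inventories is nonnegative and nonincreasing. On day $t$, the trade of the fuller run is less than that of the other by $\Delta_{t-1}-\Delta_t$. Both trades lie in $[-1,\max\{0,q_t(u)\}]$, where $g_t$ is nonincreasing and $1$-Lipschitz. Summing over $t$ gives the claim.
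\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hmm}]
Extend the market to a stationary process indexed by all integers, and drop regimes of probability zero. Start $\Thr(u,v)$ with empty inventory on day $-m$. Its inventory on each day is nondecreasing in $m$, so the runs converge as $m\to\infty$. The limit is a stationary run in which $I_t$ is a function of the books up to day $t$, and it is monotone in $u$ and $v$.

For $y\in\Gamma\setminus\{1\}$, let $I(y)$ be this limit for $u=v=y$. Then $I(0)=0$. Set $I(1)=1$, which is a run of $\Thr(1,1)$ because $q_t(1)\ge0$. For each regime $x$, the function
\[
e_x(y)=\E[I_{t-1}(y)\mid Z_t=x]
\]
does not depend on $t$, and is nondecreasing from $e_x(0)=0$ to $e_x(1)=1$.

We use constant rungs on days $1,\dots,T$. They are $0$ and $1$ together with, for each regime $x$ and each $\alpha\in\{\frac13,\frac23\}$, the two adjacent grid points $y<y'$ with $e_x(y)\le\alpha<e_x(y')$. There are $K\le4n+2\le6n$ distinct rungs. Take $I^j=I(\theta^j)$, and let $H^j$ be the limiting run of $\Thr(\theta^j,\theta^{j+1})$.

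This ladder is $\frac1T$-fine. For $j=0$ and $j=K$ the difference in \eqref{eq:fine} is zero. If two consecutive rungs are not adjacent in $\Gamma$, then no $e_x$ crosses $\frac13$ or $\frac23$ between them, so every $e_x$ increases by at most $\frac13$. Given $Z_t$, the inventories on day $t-1$ are independent of $\G_t$. The left side of \eqref{eq:fine} is therefore an average of these increases, and is at most $\frac13$.

Along a constant path, the last sum in \eqref{eq:parts} is a multiple of $I_0-I_T$, which has mean zero by stationarity. By Fact~\ref{fact:step}, the runs $I^j$ and $H^j$ earn at least $C_j$ and $W_j/2$ in expectation. Fact~\ref{fact:start} now gives $C_j\le M$ and $W_j\le2M$. Only $t=0$ and $t=T$ contribute to $D_j$, so $\sum_jD_j\le2$. Lemma~\ref{lem:opt} yields $\E[\opt]\le18KM+9+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
We use the following result \cite{KV05,GVW10}. For $N$ experts with rewards in $[-1,1]$, fixed in advance and revealed after each of $T$ rounds, there is a randomized algorithm whose expected regret and expected number of switches are both $O(\sqrt{T\log N})$.

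Take one expert for each pair $u\le v$ in $\Gamma$, so that $N\le(T+1)^2$. Its reward on day $t$ is the cash received by a simulated run of $\Thr(u,v)$ that started full. The trader applies the thresholds of the currently chosen expert to its own inventory. By Fact~\ref{fact:start}, over each stretch of days between switches it earns at least that expert's reward minus $1$. Thus, for every realization of the books, its expected profit is within $O(\sqrt{T\log T})$ of the total reward of the best expert. Taking expectations over the books proves the lemma.
\end{proof}

\section{Conclusion}

The value of foresight in trading is governed by what the future reveals about the past. This gives the tight ratio $\Theta(\tau\lambda)$ for general correlated markets, an exact criterion for Markov environments, and the tight ratio $\Theta(n)$ for $n$ hidden regimes. In all three cases, thresholds fixed in advance suffice.

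Our constants are large, and the exact ratio for $n$ regimes remains open. We also do not know whether the schedule in Theorem~\ref{thm:main} can be learned from a few sample paths. Finally, ladders rely on the ordering of prices on a line, and it would be interesting to find a substitute for the bundle trading model of \cite{ABLV25}.

\appendix
\section{Barriers for Weaker Notions of Memory}\label{sec:barriers}

We first show that the direction of time in Definition~\ref{def:forget} matters. The same example shows that Theorem~\ref{thm:hmm} has no analogue for unbounded, non-stationary prices.

\begin{observation}
There is a market with no bounded competitive ratio in which $\Pr[B\mid X_1,\dots,X_{t-2}]\le\Pr[B]+\frac14$ for all $t$ and all $B\in\G_t$. Its prices form a Markov chain with two possible values on each day.
\end{observation}

\begin{proof}
Toss a fair coin each day. The price on day $t$ is $2^t$ if all coins so far are heads, and $0$ otherwise. This is a martingale with mean $1$, so $\E[\alg]\le1$. Each step has expected rise $1/2$, so $\E[\opt]\ge(T-1)/2$.

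The condition is trivial for $t\le2$. For $t\ge3$, whatever happens up to day $t-2$, all prices from day $t$ on are zero with probability at least $3/4$. If $B$ contains this outcome, then $\Pr[B]\ge3/4$. If it does not, then its conditional probability is at most $1/4$.
\end{proof}

Next we show that one must condition on the whole future. In particular, it is not enough for each day's quote to be \emph{smooth}, in the sense that its law given the past is at most a constant times its marginal law.

\begin{observation}
For every $n$ there is a market with no competitive ratio below $n/2$ in which $\Pr[A\mid X_t]\le3\Pr[A]$ for all $t$ and all events $A$ determined by $X_1,\dots,X_{t-1}$.
\end{observation}

\begin{proof}
Take the prices of Proposition~\ref{prop:lower} with $\tau=1$ and add $1$, so that they lie in $\{1,\dots,N\}$ with $N=n+2$. At the outset, choose one of three scenarios uniformly.
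\begin{enumerate}[nosep]
\item Each day there is only an ask, independent and uniform in $\{1,\dots,N\}$.
\item Each day there is only a bid, independent and uniform in $\{1,\dots,N\}$.
\item Each day, with probability $1/N$, the next price of the sequence is posted. It is posted as an ask if its sign is negative, and as a bid if its sign is positive. Otherwise there is no quote.
\end{enumerate}
Each quote has probability at most $1/N$ given the past, and at least $1/(3N)$ overall. The empty book has probability at most $1-1/N$ given the past, and $(1-1/N)/3$ overall. Bayes' rule gives $\Pr[A\mid X_t]\le3\Pr[A]$.

Tell the trader the scenario. It earns at most $N$ in the first two. In the third, it does no better than if it could both buy and sell at each posted price, so it earns at most $N+T/(2nN)$ in expectation. In that scenario the prophet earns at least $1$ whenever a negative sign is followed by a positive one, which happens at least $(T/N-1)/4$ times in expectation. Letting $T\to\infty$ gives the claim.
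\end{proof}

\end{document}
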